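\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[theorem]
\newcommand{\HH}{\mathcal H}
\newcommand{\SSS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dyson Equations:\\[3pt] Sharp Estimates for the Exterior Self-Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

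\begin{document}
\maketitle

\begin{abstract}
We consider the self-energy $\Sigma_e(z)$ of a continuum Dyson equation in
$\R^3$ whose scattering centers avoid an arbitrary measurable defect set.
Karpeshina proved that $\|\Sigma_e(z)u\|\le C\|u\|^{5/7}\|m_e^{1/2}u\|^{2/7}$,
where $m_e$ is the coverage function of the remaining centers. We prove the
endpoint estimate $\|\Sigma_e(z)u\|\le C\|m_e^{1/2}u\|$. It holds for every
self-adjoint Hamiltonian and for a wider class of nonnegative single-site
potentials, which need not have compact support. The estimate is sharp at each
energy $k^2>0$, with a constant independent of $k$, already for the free
Laplacian. In particular, the bound $C/k$ of the homogeneous problem has no
analogue for general defects. We also show that the sign condition is necessary:
the uniform bound fails for every single-site potential in $C_c^2$ that takes
both signs.
\end{abstract}

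\section{Introduction}
The exterior Dyson equation for a self-adjoint operator $H$ on $L^2(\R^3)$ is
\begin{equation}\label{eq:dyson}
\Sigma_e(z)=\sigma^2\int_{\R^3\setminus\Omega}v_aR_e(z)v_a\dd a,\qquad
R_e(z)=(H-z-\Sigma_e(z))^{-1}.
\end{equation}
Here $v_a$ is multiplication by a translate $v(x-a)$ of a real single-site
potential, $\sigma>0$, and $\Omega$ is a measurable set of deleted
\emph{centers} $a$, called the \emph{defect}. The unknown $\Sigma_e(z)$ is the
\emph{self-energy}.

Unique solvability of operator-valued equations of this type is due to Helton,
Rashidi Far, and Speicher~\cite{HRS}. Ajanki, Erd\H{o}s, and
Kr\"uger~\cite{AjEK} and Alt, Erd\H{o}s, and Kr\"uger~\cite{AEK} obtained bounds
that persist as $\im z\to0$ under a flatness condition. Without flatness,
solutions of matrix equations can blow up; see Kr\"uger and Renfrew~\cite{KR}
and Kargin~\cite{Kargin}.

Equation \eqref{eq:dyson} is not flat. The closest earlier work, and our
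starting point, is that of Karpeshina~\cite{K}. For $0\le v\in C_c^2(\R^3)$ and
$H=-\Delta+W$, with $W$ locally bounded and $W\ge-C_W(1+|x|^2)$, Theorem~3.1
of~\cite{K} gives
\begin{equation}\label{eq:old}
\|\Sigma_e(z)\|\le C_v,\qquad
\|\Sigma_e(z)u\|+\|\Sigma_e(z)^*u\|\le C_v\|u\|^{5/7}\|m_e^{1/2}u\|^{2/7},
\end{equation}
uniformly in $\Omega$, $W$, and $z\notin\R$. The weight is the coverage function
$m_e(x)=\int_{\Omega^c}v(x-a)\dd a$. When $\Omega=\varnothing$ and $W=0$,
Theorem~3.2 of~\cite{K} gives, for large $k$,
\begin{equation}\label{eq:hom}
\|\Sigma_e(k^2+i\tau)\|\le C/k,\qquad 0<|\tau|\le1.
\end{equation}

We prove three results.
\begin{enumerate}
\item \textbf{The endpoint estimate.} The exponent $2/7$ in \eqref{eq:old} can
be replaced by $1$. The operator $H$ is arbitrary, and $v\ge0$ needs neither
compact support nor two derivatives.
\item \textbf{Sharpness at every positive energy.} For $H=-\Delta$ and each
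$k>0$, the largest size of $\|\Sigma_e(k^2+i\tau)\|$ under the constraint
$m_e\le\delta\int v$ is comparable to $\delta^{1/2}$, with constants independent
of $k$. Thus the endpoint estimate cannot be improved, and \eqref{eq:hom} does
not extend to general defects.
\item \textbf{Necessity of the sign condition.} For real $v\in C_c^2$, the
bounds \eqref{eq:old} hold only if $v\ge0$ or $v\le0$. The sign hypothesis,
described as technical in~\cite{K}, is therefore essential for the exterior
theorem.
\end{enumerate}

For the upper bound we combine the two-mode resolvent estimate of~\cite{K} with
a dyadic martingale decomposition in the center variable. This replaces the
covering and interpolation arguments of~\cite[Section~4.3]{K}. Each martingale
difference is estimated with a fine mode on one side of the resolvent and a
coarse mode on the other.

For the lower bound we arrange dilute, distant centers into an almost lossless
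cavity. The obstacle is that every center absorbs. We add many weak auxiliary
waves and place the centers where the total field is hardly absorbed. This idea
is suggested by the Borrmann effect in X-ray diffraction~\cite{BC}; a related
use of thin lossy mirrors appears in~\cite{SCDMR}. The auxiliary waves are found
by convex duality and a Liouville theorem, in which positivity of a kernel forces
analyticity. That mechanism is familiar from Loewner's theorem and the
Howland--Kato problem; see~\cite{HK}. Nonresonant harmonics are discarded as in
multiphase geometric optics; see, for example,~\cite{JMR}.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:main} states
the theorems. Sections~\ref{sub:modes} and~\ref{sub:endpoint} contain the upper
bound. The cavity is built in Sections~\ref{sub:transfer} and~\ref{sub:cavity}
and inserted into the Dyson equation in Section~\ref{sub:lower}.
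Section~\ref{sub:sign} treats potentials of both signs, and
Section~\ref{sub:technical} proves a continuity lemma. The appendices verify the
facts we use about oscillating functions.

\section{Notation and assumptions}\label{sec:notation}
Let $\HH=L^2(\R^3)$, with inner product linear in the first argument. We write
$\|\cdot\|$ for the norm of $\HH$ and for the operator norm, and we identify
bounded functions with multiplication operators. Further,
$\C_+=\{\im z>0\}$, $\tau=\im z$, $\hat x=x/|x|$,
$\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\dd x$, and $C_p=p+[-1/2,1/2)^3$ for
$p\in\mathbb Z^3$.

It is convenient to allow a \emph{density} of centers, that is, a measurable
$\theta:\R^3\to[0,1]$. For real $v\in L^1\cap L^\infty$, put
\[
\SSS_\theta[X]=\sigma^2\int\theta(a)\,v_aXv_a\dd a,\qquad
m_\theta=\theta*v,\qquad m=\int v.
\]
The covariance map $\SSS_\theta$ is positive and has norm at most
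$\sigma^2\|v\|^2$. We use the same formula for any bounded complex $\theta$.

We quote the following facts from \cite[Section~4.1]{K}, which
follows~\cite{HRS}. The proof there uses only that $H$ is self-adjoint and that
the covariance map is bounded, linear, and positive. For a density $\theta$ and
$z\in\C_+$, the equation
\[
\Sigma=\SSS_\theta[R],\qquad R=(H-z-\Sigma)^{-1},
\]
has exactly one bounded solution $\Sigma=\Sigma_\theta(z)$ with $\im\Sigma\ge0$.
It is norm holomorphic in $z$, and
\begin{equation}\label{eq:ward}
\|R\|\le1/\tau,\qquad
\im R=R^*(\tau+\im\Sigma)R=R(\tau+\im\Sigma)R^*.
\end{equation}
In the lower half-plane the solution is given by
$\Sigma_\theta(\bar z)=\Sigma_\theta(z)^*$. The subscript $e$ refers to
$\theta=\one_{\Omega^c}$.

For $v\ge0$ and $0<\gamma\le1$, define
\[
\omega_p(x)=\sup_{a\in C_p}\sqrt{v(x-a)}
+\sup_{\substack{a,a'\in C_p\\ a\ne a'}}
\frac{|\sqrt{v(x-a)}-\sqrt{v(x-a')}|}{|a-a'|^\gamma},\qquad
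[v]_\gamma^2=\sup_x\sum_p\omega_p(x)^2.
\]
The assumption for the upper bound is
\begin{equation}\label{eq:V1}
v\ge0,\qquad [v]_\gamma<\infty\quad\text{for some }\gamma\in(3/4,1].
\end{equation}
It implies $v\in L^1\cap L^\infty$. It holds, for instance, for Gaussians and for
$(1+|x|)^{-\alpha}$ with $\alpha>3$. The assumption of~\cite{K} is
\begin{equation}\label{eq:V2}
0\le v\in C_c^2(\R^3),\qquad v\not\equiv0,\qquad \supp v\subset B(0,s).
\end{equation}
Under \eqref{eq:V2}, Taylor's formula and $v\ge0$ give Glaeser's inequality
$|\nabla v|^2\le2\|\nabla^2v\|_\infty v$. Hence $\sqrt v$ is Lipschitz, and
\eqref{eq:V1} holds with $\gamma=1$.

\section{Main results}\label{sec:main}
\subsection{The endpoint weighted estimate}
\begin{theorem}[Endpoint estimate]\label{thm:upper}
Assume \eqref{eq:V1}. Let $H$ be any self-adjoint operator on $\HH$, and let
$\Omega\subset\R^3$ be measurable. For all $z\in\C\setminus\R$ and $u\in\HH$,
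\begin{equation}\label{eq:main}
\max\{\|\Sigma_e(z)u\|,\ \|\Sigma_e(z)^*u\|\}\le C_v\|m_e^{1/2}u\|,
\qquad C_v=\frac{30\,\sigma[v]_\gamma}{1-2^{3/4-\gamma}}.
\end{equation}
\end{theorem}

\noindent{\em Remark.}
Since $m_e\le m$, this contains both estimates in \eqref{eq:old}. It also gives
$\|\Sigma_e(z)\one_{\{m_e\le\delta\}}\|\le C_v\delta^{1/2}$, where
\cite[Section~4.3]{K} has the power $\delta^{1/5}$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:endpoint} with $\theta=\one_{\Omega^c}$, and take adjoints
for $\im z<0$.
\end{proof}

\subsection{Sharpness at every positive energy}
\begin{theorem}[Lower bounds for the free Laplacian]\label{thm:lower}
Assume \eqref{eq:V2}, and let $H=-\Delta$. There is $c_v>0$, depending only on
$v,\sigma,s$, with the following properties.

\textup{\textbf{1.}}~Let $k>0$ and $0<\delta\le1$. For every sufficiently small
$\tau>0$ there is a defect $\Omega$, whose complement is a finite union of cubes,
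such that
\[
\|m_e\|_\infty\le\delta m,\qquad \|\Sigma_e(k^2+i\tau)\|>c_v\delta^{1/2}.
\]

\textup{\textbf{2.}}~Let $k>0$. For every sufficiently small $\tau>0$ there is a
bounded defect $\Omega$ with $\|\Sigma_e(k^2+i\tau)\|>c_v$.

\textup{\textbf{3.}}~There is a single defect $\Omega$ such that
\[
\limsup_{z\to E,\ z\in\C_+}\|\Sigma_e(z)\|\ge c_v\qquad\text{for every }E\ge0.
\]
\end{theorem}

Theorem~\ref{thm:upper} and part~1 determine the extremal size of the
self-energy.

\begin{corollary}[Two-sided bound]\label{cor:two}
Assume \eqref{eq:V2}, and let $H=-\Delta$. For all $k>0$ and $0<\delta\le1$,
\[
c_v\delta^{1/2}\le\sup_{\tau>0}\ \sup_{\Omega:\ m_e\le\delta m}
\|\Sigma_e(k^2+i\tau)\|\le C_vm^{1/2}\delta^{1/2}.
\]
In particular, $m_e^{1/2}$ in \eqref{eq:main} cannot be replaced by $F(m_e)$ with
$F(t)=o(t^{1/2})$ as $t\downarrow0$, even at one fixed positive energy.
\end{corollary}

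\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For all small $\tau$, Lemma~\ref{lem:lower} gives a density $\theta\le3\delta/4$
with $\|\Sigma_\theta(k^2+i\tau)\|>c_v\delta^{1/2}$. Divide $[-n,n]^3$ into cubes
$I$ of side $1/n$. In each $I$ take the concentric cube of volume $\int_I\theta$,
and let $U_n$ be the union of these cubes. Then $\one_{U_n}\to\theta$ weak-$*$ in
$L^\infty$. Uniform continuity of $v$ gives $\one_{U_n}*v\le\delta m$ for large
$n$. By Lemma~\ref{lem:weak}, part~1 holds for $\Omega=U_n^c$ with $n$ large.

Suppose now that $\|\Sigma_e(z)\|>c_v$ for some $z$ and some defect $\Omega_0$.
There is a radius $r$ such that the same inequality holds for every defect that
agrees with $\Omega_0$ in $B(0,r)$. Indeed, a sequence of counterexamples with
$r\to\infty$ would contradict Lemma~\ref{lem:weak}. Taking $\Omega_0$ from part~1
with $\delta=1$, and $\Omega=\Omega_0\cap B(0,r)$, proves part~2.

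For part~3, choose $z_n=k_n^2+i\tau_n$ with $\{k_n\}$ dense in $(0,\infty)$ and
$\tau_n\to0$ sufficiently fast. Take the corresponding defects $\Omega_n$ and
radii $r_n$. Choose disjoint balls $B(x_n,r_n)$, and put
$\Omega=\bigcup_n\bigl(x_n+(\Omega_n\cap B(0,r_n))\bigr)$. The equation is
covariant under translations, so $\|\Sigma_e(z_n)\|>c_v$ for all $n$.
\end{proof}

\subsection{Necessity of the sign condition}
\begin{theorem}[Potentials of both signs]\label{thm:sign}
Let $v\in C_c^2(\R^3)$ be real and take both signs. There is a real
$W\in C_c^\infty(\R^3)$ such that, for $H=-\Delta+W$ and $\Omega^c=B(0,\eps)$,
\[
\sup_{z\in\C_+}\|\Sigma_e(z)\|\longrightarrow\infty\qquad(\eps\downarrow0).
\]
\end{theorem}
The proof is in Section~\ref{sub:sign}. Equation \eqref{eq:dyson} is unchanged
when $v$ is replaced by $-v$. Hence, for real $v\in C_c^2$, the self-energy is
bounded uniformly in $\Omega,W,z$ if and only if $v\ge0$ or $v\le0$.

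\paragraph{Scope of the theorems.}
We do not know whether the threshold $3/4$ in \eqref{eq:V1} can be lowered. The
defects in Theorem~\ref{thm:lower} are very large and finely structured, so the
theorem does not exclude \eqref{eq:hom} under geometric assumptions on $\Omega$.
Theorem~\ref{thm:sign} says nothing about the homogeneous problem.

\section{Proofs}
\subsection{The resolvent bound for two modes}\label{sub:modes}
Let $v\ge0$, let $\theta$ be a density, and put $\dd\lambda=\theta\dd a$. For
$0\le h\in L^2(\lambda)$, the bounded function
$m_h=\sigma\int h(a)v_a\dd\lambda(a)$ is called a \emph{mode}. The next estimate
is due to Karpeshina~\cite[Section~4.2]{K}. We give a short version of that order
argument, to cover densities and general $H$.

\begin{lemma}\label{lem:mode}
Let $z\in\C_+$ and $R=(H-z-\Sigma_\theta(z))^{-1}$. For nonnegative
$h,h'\in L^2(\lambda)$,
\[
\|m_h^{1/2}Rm_{h'}^{1/2}\|^2\le\|h\|_{L^2(\lambda)}\|h'\|_{L^2(\lambda)}.
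\]
The same holds for $R^*$.
\end{lemma}
\begin{proof}
We may take $h,h'$ of norm one. By \eqref{eq:ward}, $Y=\im R$ is nonnegative and
injective. The Cauchy--Schwarz inequality gives
$\|Y^{1/2}m_hf\|^2\le\sigma^2\int\|Y^{1/2}v_af\|^2\dd\lambda$, that is,
$m_hYm_h\le\SSS_\theta[Y]=\im\Sigma_\theta$. The same is true for $h'$. Using
both identities in \eqref{eq:ward}, we get
\[
Y\ge R^*m_hYm_hR\ge R^*m_hR\,m_{h'}Ym_{h'}\,R^*m_hR.
\]
Put $D=m_{h'}^{1/2}Ym_{h'}^{1/2}$ and $Z=m_{h'}^{1/2}R^*m_hRm_{h'}^{1/2}\ge0$.
Then $ZDZ\le D$, so $(D^{1/2}ZD^{1/2})^2\le D^2$. The square root is operator
monotone, hence $D^{1/2}ZD^{1/2}\le D$. Thus $Z\le I$ on $(\ker D)^\perp$. On
$\ker D=\ker m_{h'}$ the operator $Z$ vanishes. Therefore $\|Z\|\le1$. Taking
adjoints gives the statement for $R^*$.
\end{proof}

\subsection{The endpoint estimate}\label{sub:endpoint}
\begin{lemma}\label{lem:endpoint}
Assume \eqref{eq:V1}. For every density $\theta$ and $z\in\C_+$, both
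$\Sigma=\Sigma_\theta(z)$ and $\Sigma=\Sigma_\theta(z)^*$ satisfy
$\|\Sigma u\|\le C_v\|m_\theta^{1/2}u\|$, with $C_v$ as in \eqref{eq:main}.
\end{lemma}
\begin{proof}
Write $\Sigma=\SSS_\theta[R]$, where $R$ is the resolvent or its adjoint.

\paragraph{Step 1. Martingale decomposition.}
Fix $p$ with $\lambda(C_p)>0$, and put
\[
\Sigma_p=\sigma^2\int_{C_p}v_aRv_a\dd\lambda,\qquad
m^{(p)}=\int_{C_p}v_a\dd\lambda.
\]
For $j\ge0$, let $\mathcal D_j$ consist of the dyadic subcubes $I$ of $C_p$ with
side $2^{-j}$ and mass $\lambda_I=\lambda(I)>0$. Denote the parent of $I$ by $I'$,
and define
\[
v_I=\frac1{\lambda_I}\int_Iv_a\dd\lambda,\qquad
d_I=v_I-v_{I'},\qquad g_I=v_I+v_{I'}.
\]
For $j=0$, all terms containing $I'$ are omitted. As $j\to\infty$, the sums
$\sigma^2\sum_{I\in\mathcal D_j}\lambda_Iv_IRv_I$ converge in norm to $\Sigma_p$,
because $a\mapsto v_a$ is uniformly norm continuous on $C_p$. The sum of
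$\lambda_Id_I$ over the children of a cube is zero. So the cross terms cancel in
the difference of two consecutive sums, and
\begin{equation}\label{eq:martingale}
\Sigma_p=\sum_{j\ge0}\Sigma_{p,j},\qquad
\Sigma_{p,j}=\sigma^2\sum_{I\in\mathcal D_j}\lambda_Id_IRd_I.
\end{equation}

For $j\ge1$, both $\sqrt{v_I(x)}$ and $\sqrt{v_{I'}(x)}$ lie between the infimum
and the supremum of $\sqrt{v(x-a)}$ over $a\in I'$. They therefore differ by at
most $2\sqrt3\,2^{-j\gamma}\omega_p(x)$, while their sum is at most
$\sqrt{2g_I(x)}$. We obtain
\begin{equation}\label{eq:differences}
|d_I|\le g_I,\qquad |d_I|\le5\cdot2^{-j\gamma}\omega_p\,g_I^{1/2},\qquad
\sum_{I\in\mathcal D_j}\lambda_Ig_I\le2m^{(p)}.
\end{equation}
These inequalities also hold for $j=0$, since $v_{C_p}\le\omega_p^2$.

\paragraph{Step 2. A fine mode and a coarse mode.}
Fix $j$. For $I\in\mathcal D_j$, put
\[
h_I=\lambda_I^{1/2}\Bigl(\frac{\one_I}{\lambda_I}
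+\frac{\one_{I'}}{\lambda_{I'}}\Bigr),\qquad h=\sum_{I\in\mathcal D_j}h_I.
\]
The corresponding modes are $n_I=\sigma\lambda_I^{1/2}g_I$ and $n=\sum_In_I$. We
have $\|h_I\|_{L^2(\lambda)}\le2$. At most eight of the $h_I$ are nonzero at any
point, so $\|h\|_{L^2(\lambda)}^2\le32\cdot8^j$. Lemma~\ref{lem:mode} gives
\[
\|n^{1/2}Rn_I^{1/2}\|\le4\cdot2^{3j/4}.
\]
The function $d_I$ vanishes wherever $n_I$ or $n$ does; we set negative powers of
zero equal to zero. By \eqref{eq:differences},
\[
n_I^{-1/2}|d_I|\le\sigma^{-1/2}\lambda_I^{-1/4}g_I^{1/2},\qquad
n^{-1/2}|d_I|\le5\cdot2^{-j\gamma}\sigma^{-1/2}\lambda_I^{-1/4}
(n_I/n)^{1/2}\omega_p.
\]
Consequently, for $u,f\in\HH$,
\begin{align*}
\sigma^2\lambda_I|\ip{Rd_Iu}{d_If}|
&\le4\cdot2^{3j/4}\sigma^2\lambda_I\|n_I^{-1/2}d_Iu\|\,\|n^{-1/2}d_If\|\\
&\le20\,\sigma\,2^{-j(\gamma-3/4)}\|(\lambda_Ig_I)^{1/2}u\|\,
\|(n_I/n)^{1/2}\omega_pf\|.
\end{align*}

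\paragraph{Step 3. Summation.}
Apply Cauchy--Schwarz in $I$, using \eqref{eq:differences} and
$\sum_In_I/n\le1$. This gives
\[
|\ip{\Sigma_{p,j}u}f|\le30\,\sigma\,2^{-j(\gamma-3/4)}
\|(m^{(p)})^{1/2}u\|\,\|\omega_pf\|.
\]
Sum over $j$ as in \eqref{eq:martingale}, and then apply Cauchy--Schwarz in $p$.
Since $\sum_pm^{(p)}=m_\theta$ and $\sum_p\omega_p^2\le[v]_\gamma^2$, we obtain
$|\ip{\Sigma u}f|\le C_v\|m_\theta^{1/2}u\|\,\|f\|$.
\end{proof}

\subsection{Transfer of flux between opposite directions}\label{sub:transfer}
In Sections~\ref{sub:transfer}--\ref{sub:lower} we assume \eqref{eq:V2}, take
$H=-\Delta$, and fix $k>0$. Let $G=(-\Delta-z)^{-1}$, and let $G_+$ be the
integral operator with kernel $e^{ik|x-x'|}/(4\pi|x-x'|)$. Put
$\chi_a=\one_{B(a,s+1)}$. Since $v_a=v_a\chi_a$,
\begin{equation}\label{eq:local-cov}
\|\SSS_\vartheta[X]\|\le\sigma^2\|v\|^2\sup_a|\vartheta(a)|\,\|\chi_aX\chi_a\|.
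\end{equation}
In particular, $\SSS_\vartheta[G_+]$ is bounded for bounded $\vartheta$.

One center couples two plane waves through the entire function
\[
T(\xi,\eta)=\sigma^2\iint e^{-ik\xi\cdot x}v(x)\frac{e^{ik|x-x'|}}{4\pi|x-x'|}
v(x')e^{ik\eta\cdot x'}\dd x\dd x',\qquad\xi,\eta\in\C^3.
\]
For compactly supported $f$, one has
$\im\ip{G_+f}f=\frac k{16\pi^2}\int_{\mathbb S^2}|\widehat f(k\omega)|^2\dd\omega$.
Hence $\im\SSS_\vartheta[G_+]\ge0$ when $\vartheta\ge0$, and
\begin{equation}\label{eq:optical}
\im T(\bar\xi,\xi)=\frac{\sigma^2k}{16\pi^2}
\int_{\mathbb S^2}|\widehat v(k\omega-k\xi)|^2\dd\omega.
\end{equation}
This is positive for $\xi\in\mathbb S^2$, because $\widehat v(0)>0$.

If a center lies in the field $\sum_lc_le^{ik\omega_l\cdot x}$, the $j$th wave
loses flux at the rate $\im\bigl(\bar c_j\sum_lT(\omega_j,\omega_l)c_l\bigr)$.
The next lemma says that a mixture of such fields can reverse the flux with an
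arbitrarily small relative loss.

\begin{lemma}[Almost lossless reflection]\label{lem:transfer}
Let $e\in\mathbb S^2$ and $0<\eps<1$. There are unit vectors
$\omega_1=e$, $\omega_2=-e$, $\omega_3,\dots,\omega_N$ and a positive
semidefinite matrix $Q$ such that $\mathbf T=(T(\omega_j,\omega_l))_{j,l}$
satisfies
\[
\im(\mathbf TQ)_{11}<\eps+1,\qquad\im(\mathbf TQ)_{22}<\eps-1,\qquad
\im(\mathbf TQ)_{jj}<0\quad(j\ge3).
\]
\end{lemma}
\begin{proof}
Choose a unit vector $e'\perp e$. For $t,t'\in\C$, put
$\omega(t)=e\cos t+e'\sin t$ and $K(t,t')=T(\omega(t),\omega(t'))$. We first note
that
\begin{equation}\label{eq:K-positive}
\im K(\bar t,t)>0\qquad(t\in\C).
\end{equation}
Otherwise, by \eqref{eq:optical}, the entire function
$t'\mapsto\widehat v(k\omega(t')-k\omega(t))$ would vanish on $\R$, and hence
everywhere. But its value at $t'=\bar t$ is
$\int v(x)e^{-2k\im\omega(t)\cdot x}\dd x>0$.

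\paragraph{Step 1. Separation.}
Suppose that the lemma fails. Let $\Lambda\subset\R/2\pi\mathbb Z$ be finite and
contain $0$ and $\pi$, and use the directions $\omega(t)$, $t\in\Lambda$. The
convex cone $\{(\im(\mathbf TQ)_{jj})_j:Q\ge0\}$ misses the open orthant in the
statement. A separating functional is a nonzero $\varphi:\Lambda\to[0,\infty)$
that is nonnegative on the cone and satisfies
\begin{equation}\label{eq:separation}
(1+\eps)\varphi(0)\le(1-\eps)\varphi(\pi).
\end{equation}
Nonnegativity on the cone means that the kernel
\begin{equation}\label{eq:F}
F(t,t')=\frac1{2i}\bigl(\varphi(t)K(t,t')-K^*(t,t')\varphi(t')\bigr),\qquad
K^*(t,t')=\overline{K(\bar t',\bar t)},
\end{equation}
is positive semidefinite on $\Lambda$. In particular,
\begin{equation}\label{eq:minor}
|F(t,t')|^2\le\varphi(t)\varphi(t')\im K(t,t)\im K(t',t').
\end{equation}

There is $\eta>0$ such that $|K(t,t')|\ge\eta$ for real $t,t'$ with
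$|t-t'|\le\eta$. For such points, \eqref{eq:minor} gives
$\eta\varphi(t)\le C\varphi(t')+C\sqrt{\varphi(t)\varphi(t')}$, and so
$\varphi(t)\le C'\varphi(t')$. Consider only sets $\Lambda$ that contain a fixed
finite set with gaps at most $\eta$. Then all values of $\varphi$ are comparable,
with a constant independent of $\Lambda$. Normalize $\varphi(\pi)=1$ and extend
$\varphi$ by zero. By Tychonoff's theorem, this net of functions has a pointwise
cluster point. It is a bounded function $\varphi\ge0$ on the whole circle, it
satisfies $\varphi(\pi)=1$ and \eqref{eq:separation}, and its kernel $F$ is
positive semidefinite. We will show that $\varphi$ is constant, contradicting
\eqref{eq:separation}.

\paragraph{Step 2. Continuity.}
Let $t_n\to t$ and $\varphi(t_n)\to\ell$, and put $\kappa=K(t,t)\ne0$. In the
limit, \eqref{eq:minor} becomes
\[
0\ge|\varphi(t)\kappa-\ell\bar\kappa|^2-4\varphi(t)\ell(\im\kappa)^2
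=(\varphi(t)-\ell)^2|\kappa|^2.
\]
Hence $\varphi$ and $F$ are continuous.

\paragraph{Step 3. Entire extension.}
The Fourier coefficients
$F_{jl}=(2\pi)^{-2}\iint e^{-ijt}F(t,t')e^{ilt'}\dd t\dd t'$ form a positive
semidefinite matrix. Its diagonal entries are
\[
F_{jj}=(2\pi)^{-2}\im\iint e^{-ijt}\varphi(t)K(t,t')e^{ijt'}\dd t\dd t'.
\]
Shifting the contour in $t'$ gives $F_{jj}\le C_re^{-2r|j|}$ for every $r>0$. By
positivity, $|F_{jl}|\le C_re^{-r(|j|+|l|)}$. Thus
$F(t,t')=\sum F_{jl}e^{ijt-ilt'}$ is entire, and $F(\bar t,t)\ge0$ for all
$t\in\C$.

Given $t_0\in\C$, the entire function $K(t_0,\cdot)$ is nonzero at $\bar t_0$ by
\eqref{eq:K-positive}. So $K(t_0,t')\ne0$ for some real $t'$. Solving
\eqref{eq:F} for $\varphi(t)$, with this $t'$, gives a meromorphic extension of
$\varphi$ that is regular at $t_0$. The extension is unique, so $\varphi$ is
entire and \eqref{eq:F} holds on $\C^2$. Since $\varphi$ is real on $\R$,
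\[
\im\bigl(\overline{\varphi(t)}K(\bar t,t)\bigr)=F(\bar t,t)\ge0\qquad(t\in\C).
\]
By \eqref{eq:K-positive}, $\varphi$ takes no negative real value. An entire
function that omits a half-line is constant.
\end{proof}

\subsection{An almost lossless cavity}\label{sub:cavity}
Let $L\to\infty$ be a length scale, and write $y=x/L$. A \emph{phase} is a finite,
possibly empty, sum $\phi(y)=\sum_in_i|y-o_i|$ with nonzero integers $n_i$ and
distinct \emph{poles} $o_i$. For an amplitude $A\in\HH$, put
\[
[A,\phi](x)=L^{-3/2}A(x/L)e^{ikL\phi(x/L)},\qquad\text{so that }
\|[A,\phi]\|=\|A\|.
\]
We write $f_L\approx f_L'$ if $\|f_L-f_L'\|\to0$. In the following lemma, which is
proved in Section~\ref{sec:appendices}, the poles may depend on $L$ provided that
they converge. The hypotheses and the amplitudes then refer to the limiting
phases.

\begin{lemma}[Oscillating functions]\label{lem:wkb}
Let $z=k^2+it/L$ with $t>0$ fixed.
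\begin{enumerate}
\item[\textup{(i)}] If $\phi\ne\phi'$, then $\ip{[A,\phi]}{[A',\phi']}\to0$.
\item[\textup{(ii)}] Let $\phi$ have at least two poles. For $A$ in a dense subset
of $\HH$ there is $A'\in C_c^\infty$, vanishing near the poles, with
$(-\Delta-k^2)[A',\phi]\approx[A,\phi]$. For every $A$,
$L^{-1}G[A,\phi]\approx0$.
\item[\textup{(iii)}] If $\phi=|y-o|$, then for every $A$ there is $A'$ with
$L^{-1}G[A,\phi]\approx[A',\phi]$.
\item[\textup{(iv)}] Let $\vartheta(Ly)=\rho(y)e^{ikL\Phi(y)}$, where
$\rho\in C_c^\infty$ vanishes near the poles of the phase $\Phi$. Then
\[
\SSS_\vartheta[G_+]\,[A,\phi]\approx
[\rho\,T(\nabla\phi+\nabla\Phi,\nabla\phi)A,\ \phi+\Phi].
\]
\item[\textup{(v)}] Let $f_L=\chi_{a_L}f_L$. Suppose that $a_L/L$ converges and
$f_L(\cdot+a_L)$ converges weakly. Then there are $A,A'$ with
\[
L^{-1/2}Gf_L\approx[A,|y-a_L/L|],\qquad L^{-1/2}G^*f_L\approx[A',-|y-a_L/L|].
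\]
\end{enumerate}
\end{lemma}

The two mirrors of the cavity will occupy the set $LM$, where
\[
M=\{y:1\le|y|\le2,\ |y_3|\ge|y|/2\}.
\]

\begin{lemma}[The cavity]\label{lem:cavity}
There is $C_k$ with the following property. For every $\eps>0$ and all
sufficiently large $L$ there are a density $\theta_L$ and a function
$u_L\in C_c^\infty(\R^3)$ such that
\begin{gather}
|u_L|\le3,\qquad|u_L|\ge\tfrac12\ \text{on }C_0,\qquad\|u_L\|\le C_kL^{1/2},
\label{eq:u-size}\\
\|(-\Delta-k^2-\SSS_{\theta_L}[G_+])u_L\|\le\eps L^{-1/2}.\label{eq:quasimode}
\end{gather}
The density is a finite sum
\begin{equation}\label{eq:theta-form}
\theta_L(Ly)=L^{-1}\sum_n\rho_n(y)e^{ikL\Phi_n(y)}.
\end{equation}
Here the smooth functions $\rho_n$ are supported in $M$, the phases $\Phi_n$ have
no poles in $M$, and neither depends on $L$.
\end{lemma}
\begin{proof}
Let $0<\eps<1$. Constants denoted by $C_k$ do not depend on $\eps$. It suffices to
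prove \eqref{eq:quasimode} with $C_k\eps$ in place of $\eps$.

\paragraph{Step 1. Two opposite beams.}
Let $0\le g_0\in C^\infty(\mathbb S^2)$ have integral $2\pi/k$, and put
\[
\psi(x)=\frac{ik}{2\pi}\int_{\mathbb S^2}g_0(\omega)e^{ik\omega\cdot x}\dd\omega.
\]
Then $(-\Delta-k^2)\psi=0$ and $|\psi|\le1$. We take the support of $g_0$ in a cap
inside $\{\omega_3>1/2\}$, so small that $|\psi|\ge3/4$ on $C_0$. Write
$g(\omega)=g_0(\omega)-g_0(-\omega)$ and $\varsigma=\sgn x_3=\sgn y_3$. Stationary
phase gives, as $|x|\to\infty$,
\begin{equation}\label{eq:far}
\psi(x)=\frac{g(\hat x)}{|x|}e^{ik\varsigma|x|}+O(|x|^{-2}),\qquad
\nabla\psi(x)=ik\varsigma\hat x\,\psi(x)+O(|x|^{-2}).
\end{equation}
So the beams $\psi$ and $\bar\psi$ have the phases $\phi_1=\varsigma|y|$ and
$\phi_2=-\varsigma|y|$. Whenever $\varsigma$ occurs, we apply
Lemma~\ref{lem:wkb} to the parts of the amplitudes in the two half-spaces
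separately.

Fix a smooth nonincreasing $\alpha$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Put
\[
A(y)=\frac{g(\hat y)\alpha(|y|)}{|y|},\qquad
A^\flat(y)=-2k\frac{g(\hat y)\alpha'(|y|)}{|y|}.
\]
Cutting off $-2k\alpha'/\alpha$, we find a smooth $\rho\ge0$, supported in $M$,
with $\|\rho A-A^\flat\|\le\eps$.

\paragraph{Step 2. Auxiliary directions.}
Put $\nu_1=\eps+\varsigma$, $\nu_2=\eps-\varsigma$, and $\nu_j=0$ for $j\ge3$.
Given $y^*\in M$, apply Lemma~\ref{lem:transfer} with $e=\hat y^*$, interchanging
the indices $1$ and $2$ if $y^*_3<0$. For $j\ge3$, the phase
$\phi_j(y)=|y-y^*+5\omega_j|$ has gradient $\omega_j$ at $y^*$, and its pole lies
outside $B(0,3)$. Let $\mathbf T(y)=(T(\nabla\phi_j(y),\nabla\phi_l(y)))_{j,l}$.
The inequalities $\im(\mathbf T(y)Q)_{jj}<\nu_j$ persist near $y^*$. They become
equalities when we add to $Q$ the diagonal matrix with the smooth positive entries
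\[
\bigl(\nu_j-\im(\mathbf T(y)Q)_{jj}\bigr)/\im\mathbf T_{jj}(y).
\]
Now cover $M$ by finitely many such neighborhoods. Collect all their phases in one
list $\phi_1,\dots,\phi_N$, split the matrices into terms of rank one, and use a
partition of unity. We obtain finitely many constant vectors $c^\ell\in\C^N$, with
$|c_j^\ell|\le1$, and smooth functions $\lambda_\ell\ge0$ such that
\begin{equation}\label{eq:balance}
\sum_\ell\lambda_\ell(y)\im\bigl(\overline{c_j^\ell}\,(\mathbf T(y)c^\ell)_j\bigr)
=\nu_j\qquad(y\in M,\ 1\le j\le N).
\end{equation}

\paragraph{Step 3. Replacing amplitudes by phases.}
By moving a center we can change the phases of the waves at it, but not their
moduli. We therefore represent $c^\ell$ by numbers of modulus one. Fix $\ell$. For
each $j$, let $w_{j,0}$ be a random point of the unit circle $\mathbb T$, with
finitely many values and with mean $c_j^\ell$. Since $|c_j^\ell-w_{j,0}|\le2$,
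this difference is a sum of two points of $\mathbb T$. Call them $w_{j,1}$ and
$w_{j,2}$, in an order chosen by a fair coin. Then
\begin{equation}\label{eq:triple}
w_{j,0}+w_{j,1}+w_{j,2}=c_j^\ell,\qquad
\mathbb Ew_{j,0}=c_j^\ell,\qquad\mathbb Ew_{j,1}=\mathbb Ew_{j,2}=0.
\end{equation}

Let $J$ be a large integer. We form a finite set $\mathcal W$ of \emph{waves}. The
pairs $(1,0)$ and $(2,0)$ give the principal waves $\mu=1,2$, with weight
$p_\mu=1$. Every other pair $(j,i)$ gives $J$ auxiliary waves with weight
$p_\mu=1/J$. A wave that comes from $(j,i)$ has $\phi_\mu=\phi_j$ and
$w_\mu=w_{j,i}$. Let $\pi_\ell$ be the law of $(w_\mu)$ on
$\mathbb T^{\mathcal W}$, and set
\[
\Theta_{\mu\mu'}=\sum_\ell\lambda_\ell\int\bar w_\mu w_{\mu'}\dd\pi_\ell,\qquad
q_\mu=\sum_{\mu'}T(\nabla\phi_\mu,\nabla\phi_{\mu'})\Theta_{\mu\mu'}p_{\mu'}.
\]
By \eqref{eq:triple}, a wave that comes from $(j,i)$ has
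$q_\mu=\sum_\ell\lambda_\ell\,(\mathbf Tc^\ell)_j\int\bar w_\mu\dd\pi_\ell$. Thus
\eqref{eq:balance} gives, on $M$,
\begin{equation}\label{eq:q}
\im q_1=\eps+\varsigma,\qquad\im q_2=\eps-\varsigma,\qquad
\im q_\mu=0\quad(\mu\ne1,2).
\end{equation}

\paragraph{Step 4. The transport equations.}
Fix $\widetilde A\in C_c^\infty(\{|y|<3,\ y_3\ne0\})$ equal to $A$ on $M$. Put
$A_1=A_2=A$, and $A_\mu=\widetilde A/J$ for auxiliary waves. Integrating along
rays from the pole of $\phi_\mu$, we find smooth real functions $\beta_\mu$ with
\[
2kp_\mu\nabla\phi_\mu\cdot\nabla\beta_\mu=\rho\re q_\mu,
\]
and $\beta_1=\beta_2=0$ for $|y|\le1$. Away from the poles, define the residuals
\begin{equation}\label{eq:residual}
r_\mu=-ik(2\nabla\phi_\mu\cdot\nabla+\Delta\phi_\mu)A_\mu
+2kA_\mu\nabla\phi_\mu\cdot\nabla\beta_\mu
-\rho\sum_{\mu'}T(\nabla\phi_\mu,\nabla\phi_{\mu'})\Theta_{\mu\mu'}A_{\mu'}.
\end{equation}
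The last two terms add up to $-i\rho A\im q_\mu$. By \eqref{eq:q},
\[
r_1=i\varsigma(A^\flat-\rho A)-i\eps\rho A,\qquad
r_2=-i\varsigma(A^\flat-\rho A)-i\eps\rho A.
\]
For an auxiliary wave only the first term of \eqref{eq:residual} remains, so
$\|r_\mu\|+\|A_\mu\|=O(1/J)$. There are at most $3NJ$ such waves. We fix $J$ so
large that
\begin{equation}\label{eq:small-residual}
\sum_\mu\|r_\mu\|^2<C_k\eps^2,\qquad\sum_{\mu\ne1,2}\|A_\mu\|^2<1.
\end{equation}

\paragraph{Step 5. Two small perturbations.}
First, move the poles of the $\phi_\mu$, $\mu\ne1$, so that all waves have distinct
poles. We move the pole $o_2$ of $\phi_2$ within the plane $y_3=0$, and replace
$A_2$ by $A(\cdot-o_2)$. The first term of $r_2$ then becomes
$-i\varsigma A^\flat(\cdot-o_2)$.

Second, average $\pi_\ell$ over the rotations $w\mapsto e^{i\kappa}w$,
$\kappa\in\R$, which do not change $\Theta$. Then convolve it with a product of
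Fej\'er kernels of high order. The new measure has a density
$P_\ell(w)=\sum_n\widehat P_\ell(n)w^n\ge0$. This is a trigonometric polynomial in
which only indices with $\sum_\mu n_\mu=0$ occur. With $e_\mu$ the coordinate
vectors, we now have
$\Theta_{\mu\mu'}=\sum_\ell\lambda_\ell\widehat P_\ell(e_\mu-e_{\mu'})$.

We keep $\rho$, $\lambda_\ell$, and $\beta_\mu$ unchanged. As elements of $\HH$,
the residuals \eqref{eq:residual} depend continuously on the poles and on the
moments of the $\pi_\ell$. We fix both perturbations so small that
\eqref{eq:small-residual} remains true, the poles stay outside $M$, and each
auxiliary amplitude vanishes near its pole.

\paragraph{Step 6. The density and the approximate solution.}
Define
\begin{align*}
\theta_L(Ly)&=L^{-1}\rho(y)\sum_\ell\lambda_\ell(y)
P_\ell\Bigl(\bigl(e^{ikL\phi_\mu(y)+i\beta_\mu(y)}\bigr)_{\mu\in\mathcal W}\Bigr),\\
u_L^0(x)&=\alpha(|y|)e^{i\beta_1(y)}\psi(x)
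+\alpha(|y-o_2|)e^{i\beta_2(y)}\overline{\psi(x-Lo_2)}
+L^{1/2}\sum_{\mu\ne1,2}[A_\mu e^{i\beta_\mu},\phi_\mu](x).
\end{align*}
Then $0\le\theta_L=O(1/L)$, and $\theta_L$ has the form \eqref{eq:theta-form}. By
\eqref{eq:far},
\begin{equation}\label{eq:u-expansion}
L^{-1/2}u_L^0\approx\sum_\mu[A_\mu e^{i\beta_\mu},\phi_\mu].
\end{equation}

Applying $L^{1/2}(-\Delta-k^2)$ to $u_L^0$ produces the first two terms of
\eqref{eq:residual}. For the auxiliary waves this follows from
$|\nabla\phi_\mu|=1$. For the two beams, at least one derivative must fall on the
slowly varying factor. That factor is constant near the pole, so \eqref{eq:far}
applies.

Next apply Lemma~\ref{lem:wkb}(iv) to \eqref{eq:u-expansion}. The harmonic $n$ of
$L\theta_L$ turns the wave $\mu'$ into a term with phase
$\sum_\mu(n+e_{\mu'})_\mu\phi_\mu$. The coefficients of this combination add up to
one. Hence either $n=e_\mu-e_{\mu'}$ for some $\mu$, or the phase has at least two
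poles. The terms of the first kind give the last term of \eqref{eq:residual}.
Therefore
\[
L^{1/2}(-\Delta-k^2-\SSS_{\theta_L}[G_+])u_L^0
\approx\sum_\mu[r_\mu e^{i\beta_\mu},\phi_\mu]+\sum_i[D_i,\Psi_i],
\]
where the second sum is finite and every $\Psi_i$ has at least two poles. By
Lemma~\ref{lem:wkb}(i) and \eqref{eq:small-residual}, the first sum has norm at
most $C_k\eps$ for large $L$. By Lemma~\ref{lem:wkb}(ii), there are
$D_i'\in C_c^\infty$ such that $(-\Delta-k^2)\sum_i[D_i',\Psi_i]$ is within $\eps$
of the second sum for large $L$. Put
\[
u_L=u_L^0-L^{-1/2}\sum_i[D_i',\Psi_i].
\]
Since $\|\SSS_{\theta_L}[G_+]\|=O(1/L)$, this proves \eqref{eq:quasimode}.

The norm bound in \eqref{eq:u-size} follows from \eqref{eq:small-residual},
\eqref{eq:u-expansion}, and Lemma~\ref{lem:wkb}(i). The two beams have modulus at
most one, and all other terms of $u_L$ are uniformly $O(1/L)$. Finally,
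$u_L=\psi+O(1/L)$ on $C_0$, because $o_2\ne0$. This gives the pointwise bounds.
\end{proof}

\subsection{The self-energy inside the cavity}\label{sub:lower}
Fix $0<\delta\le1$ and $\eps>0$, and take $\theta_L,u_L$ from
Lemma~\ref{lem:cavity}. We add centers near the focus:
\[
\theta=\theta_*+\theta_L,\qquad\theta_*(a)=\tfrac\delta2e^{-|a|}.
\]
For large $L$ we have $\theta\le3\delta/4$. Let
$R=(-\Delta-z-\Sigma_\theta(z))^{-1}$, and write
\[
\Sigma_\theta=\Sigma_*+\Sigma_L,\qquad\Sigma_*=\SSS_{\theta_*}[R],\qquad
\Sigma_L=\SSS_{\theta_L}[R],\qquad V_L=\SSS_{\theta_L}[G_+].
\]
All these operators have nonnegative imaginary part. In this section $c$ and $C$
depend only on $v,\sigma,s$.

The function $h=(\theta_*/\theta)\one_{B(a,2s+1)}$ satisfies
$\|h\|_{L^2(\lambda)}^2\le C\delta e^{-|a|}$ and
$m_h\ge c\delta e^{-|a|}\chi_a$. Lemma~\ref{lem:mode} therefore gives, for all
$z\in\C_+$ and $a,b\in\R^3$,
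\begin{equation}\label{eq:local-R}
\|\chi_aR\chi_b\|\le C\delta^{-1/2}e^{(|a|+|b|)/4},\qquad
\theta_*(a)\|v_aRv_a\|\le C\delta^{1/2}e^{-|a|/2}.
\end{equation}
We first show that self-consistency does not change the mirrors to leading order.

\begin{lemma}\label{lem:born}
For every fixed $t>0$, $L\|\Sigma_L(k^2+it/L)-V_L\|\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
We prove this for large $t$ by perturbation theory, and then continue
analytically.

\paragraph{Step 1. An a priori bound.}
Let $z=k^2+i\tau$. The kernel of $G$ is bounded in modulus by $(4\pi|x-x'|)^{-1}$,
so
\begin{equation}\label{eq:free}
\|\chi_bG\chi_a\|\le C/(1+|a-b|).
\end{equation}
For $\im X\ge0$ and $\|X\|\le\tau$, put $G_X=(-\Delta-z-X)^{-1}$. The identities
$\tau G^*G=\tau GG^*=\im G$ and $G_X=G+G_XXG=G+GXG_X$ give
$\|G_X\chi_a\|+\|\chi_aG_X\|\le C\tau^{-1/2}$. For two such operators,
\begin{equation}\label{eq:lipschitz}
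\|\chi_b(G_X-G_{X'})\chi_a\|\le C\|X-X'\|/\tau,\qquad\|\chi_bG_X\chi_a\|\le C.
\end{equation}

Suppose that $\|\Sigma_L\|\le\tau$, and put $R_L=G_{\Sigma_L}$. Then
$R-R_L=R_L(\Sigma_*+\Sigma_*R\Sigma_*)R_L$. Insert the integral that defines
$\Sigma_*$, and use \eqref{eq:local-R} and \eqref{eq:lipschitz}. We obtain
\begin{equation}\label{eq:core}
\|\chi_a(R-R_L)\chi_a\|\le C\int e^{-|b|/4}\|\chi_bR_L\chi_a\|\dd b\le C.
\end{equation}
By \eqref{eq:local-cov}, it follows that $\|\Sigma_L\|\le t_0/(2L)$, where $t_0$
may depend on $k$ and $\eps$ but not on $L$ or $\tau$. We take $t_0$ so large that
also $\|V_L\|\le t_0/(2L)$.

Thus, for $\tau\ge t_0/L$, the inequality $\|\Sigma_L\|\le\tau$ implies
$\|\Sigma_L\|\le\tau/2$. It holds for very large $\tau$, since
$\|\Sigma_L\|\le C/\tau$. By continuity in $\tau$,
\begin{equation}\label{eq:apriori}
\|\Sigma_L(k^2+it/L)\|\le t_0/(2L)\qquad(t\ge t_0).
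\end{equation}

\paragraph{Step 2. Waves emitted in a mirror are not refocused.}
Fix $t\ge t_0$, and let $\tau=t/L$. We claim that
\begin{equation}\label{eq:no-return}
\sup\bigl\{\|\chi_b(G_{V_L}-G)\chi_a\|:\ a\in LM,\ |b|\le3L\bigr\}\to0.
\end{equation}
The term $\chi_bG(V_LG)^n\chi_a$ of the Neumann series has norm at most $C2^{-n}$.
So it suffices to treat each $n\ge1$ separately. Take any sequence $L\to\infty$,
points $a_L,b_L$ as in \eqref{eq:no-return}, and unit vectors $f_L=\chi_{a_L}f_L$
and $f_L'=\chi_{b_L}f_L'$. After passing to a subsequence,
Lemma~\ref{lem:wkb}(v) applies to both, and $a_L/L\to o\in M$. Write
\begin{equation}\label{eq:born-term}
\ip{G(V_LG)^nf_L}{f_L'}
=\ip{LV_L(GV_L)^{n-1}L^{-1/2}Gf_L}{L^{-1/2}G^*f_L'}.
\end{equation}

Let $\phi=|y-a_L/L|$. By Lemma~\ref{lem:wkb}(iv), $LV_L$ turns $[A,\phi]$ into a
finite sum of terms with phases $\phi+\Phi$, where $\Phi$ runs over the phases in
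\eqref{eq:theta-form}. Since $o$ is not a pole of $\Phi$, the phase $\phi+\Phi$
has at least two poles unless $\Phi=0$. By parts (ii) and (iii),
$GV_L[A,\phi]\approx[A',\phi]$ for some $A'$.

The operators $LV_L$ and $L^{-1}G$ are uniformly bounded, so we may iterate. Up to
$o(1)$, the first vector on the right of \eqref{eq:born-term} is a finite sum of
terms with phases $\phi+\Phi$. The second has the phase $-|y-b_L/L|$. In the
limit, the coefficient of $|y-o|$ is $1$ in the former phases and is $0$ or $-1$
in the latter. By part (i), \eqref{eq:born-term} tends to zero. This proves
\eqref{eq:no-return}.

\paragraph{Step 3. Large $t$.}
Put $d_L=L\|\Sigma_L-V_L\|$. By \eqref{eq:lipschitz}, \eqref{eq:apriori}, and
\eqref{eq:no-return},
\[
\|\chi_b(R_L-G)\chi_a\|\le Cd_L/t+o(1),
\]
uniformly for $a\in LM$ and $|b|\le3L$. Since $|a|\ge L$, this and
\eqref{eq:free} bound the integral in \eqref{eq:core} by $Cd_L/t+o(1)$. Also
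$\|\chi_a(G-G_+)\chi_a\|\to0$, uniformly in $a$. Hence
\[
\sup_{a\in LM}\|\chi_a(R-G_+)\chi_a\|\le Cd_L/t+o(1).
\]
By \eqref{eq:local-cov}, $d_L\le C'd_L/t+o(1)$, with $C'$ independent of $t$ and
$L$. Thus $d_L\to0$ for every sufficiently large $t$.

\paragraph{Step 4. All $t>0$.}
Let $f_L$ be any unit vectors. The functions
$\zeta\mapsto L\ip{\Sigma_L(k^2+\zeta/L)f_L}{f_L}$ are holomorphic in $\C_+$ and
have nonnegative imaginary part. They are bounded at $\zeta=it_0$ by
\eqref{eq:apriori}, so they are locally uniformly bounded by the Schwarz--Pick
lemma. Subtract the bounded constants $L\ip{V_Lf_L}{f_L}$. By Step~3, the
differences tend to zero on a half-line. By Vitali's theorem, they tend to zero
throughout $\C_+$. The $f_L$ were arbitrary, and the norm of an operator is at
most twice its numerical radius. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $c_v>0$, depending only on $v,\sigma,s$, with the following property. For
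$k>0$, $0<\delta\le1$, and every sufficiently small $\tau>0$, some density
$\theta\le3\delta/4$ satisfies $\|\Sigma_\theta(k^2+i\tau)\|>c_v\delta^{1/2}$.
\end{lemma}
\begin{proof}
We use the density $\theta$ above, with $\tau=\eps/L$ and $z=k^2+i\tau$. Put
$f=(-\Delta-z-\Sigma_L)u_L$. By Lemmas~\ref{lem:cavity} and~\ref{lem:born},
$\|f\|\le(2+C_k)\eps L^{-1/2}$ for large $L$. From \eqref{eq:ward} and
\eqref{eq:local-R},
\[
\|\chi_0R\|^2\le\tau^{-1}\|\chi_0R\chi_0\|\le C\delta^{-1/2}\tau^{-1}.
\]
Hence $\|\chi_0Rf\|\le C(2+C_k)\delta^{-1/4}\eps^{1/2}$. We fix $\eps$ so that
this is at most $1/4$. Since $u_L=Rf-R\Sigma_*u_L$ and
$\|\one_{C_0}u_L\|\ge1/2$, we get
\[
\tfrac14\le\|\chi_0R\Sigma_*u_L\|
\le\sum_p\|\chi_0R\chi_p\|\,\|\one_{C_p}\Sigma_*u_L\|.
\]
The vector $\one_{C_p}\Sigma_*u_L$ depends only on the values of $u_L$ within
distance $2s$ of $C_p$, and $|u_L|\le3$. By \eqref{eq:local-R},
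\[
\|\one_{C_p}\Sigma_*u_L\|\le C\min\{\|\Sigma_*\|,\ \delta^{1/2}e^{-|p|/2}\}
\le C\|\Sigma_*\|^{1/4}\delta^{3/8}e^{-3|p|/8}.
\]
Using \eqref{eq:local-R} once more,
\[
\tfrac14\le C\bigl(\delta^{-1/2}\|\Sigma_*\|\bigr)^{1/4}\sum_pe^{-|p|/8}.
\]
Thus $\|\Sigma_*\|\ge2c_v\delta^{1/2}$, where $c_v$ depends only on $v,\sigma,s$.
Finally, $\|\Sigma_L\|=O(1/L)$ by Lemma~\ref{lem:born}. The claim follows for all
large $L$, that is, for all small $\tau$.
\end{proof}

\subsection{Single-site potentials of both signs}\label{sub:sign}
\begin{proof}[Proof of Theorem~\ref{thm:sign}]
We construct a bound state whose energy is almost insensitive, at first order, to
the centers in $B(0,\eps)$.

\paragraph{Step 1. The background potential.}
Consider the convex cone of the vectors $\int\rho\,(v,\nabla v)\dd x\in\R^4$,
where $0\le\rho\in C_c^\infty$. If it were not all of $\R^4$, there would be a
nonzero $(b_0,b)$ with $b_0v+b\cdot\nabla v\ge0$ everywhere. Evaluation at a
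maximum and at a minimum of $v$ gives $b_0=0$. Then $v$ is monotone in the
direction $b\ne0$, which is impossible for a nonzero function of compact support.
So the cone is $\R^4$.

Let $\psi_0>0$ be smooth and equal to $e^{-|x|}/|x|$ for $|x|\ge1$. Choose $\rho$
with $\int(\psi_0^2+\rho)(v,\nabla v)\dd x=0$, and let $\psi$ be
$(\psi_0^2+\rho)^{1/2}$, normalized in $\HH$. Then $W=\Delta\psi/\psi-1$ belongs
to $C_c^\infty$, and $H\psi=-\psi$. Since $\psi>0$, the number $-1$ is the lowest
eigenvalue of $H$; it is simple and isolated. By Taylor's formula,
\begin{equation}\label{eq:flat}
\ip{v_a\psi}\psi=O(|a|^2).
\end{equation}
Put $f=v\psi$, so that $0\ne f\perp\psi$. Let $P_0$ be the inverse of $H+1$ on
$\psi^\perp$, and put $\kappa=\ip{P_0f}f$.

\paragraph{Step 2. A limiting scalar equation.}
Let $\Av$ denote the average over $a\in B(0,\eps)$, and put
$\delta=\sigma^2|B(0,\eps)|$, a multiple of $\eps^3$. For $z=-1+\delta\zeta$ with
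$\zeta\in\C_+$, the Dyson equation reads $\Sigma=\delta\Av v_aRv_a$. Hence
\begin{equation}\label{eq:montel}
\|\Sigma\|\le\|v\|_\infty^2/\im\zeta.
\end{equation}
Take $\zeta=it$, with $t$ large and fixed, and let $\eps\to0$. By
\eqref{eq:montel}, the compression of $H-z-\Sigma$ to $\psi^\perp$ has an inverse
$P$ with $\|P\|\le2\|P_0\|$. Extend $P$ and $P_0$ by zero on $\psi$. Put
\[
g=\delta\ip{R\psi}\psi,\qquad\psi_+=\psi+P\Sigma\psi,\qquad
\psi_-=\psi+P^*\Sigma^*\psi.
\]
Then $|g|\le1/t$. The Schur complement formula gives
$R=P+\delta^{-1}g\ip\cdot{\psi_-}\psi_+$, and therefore
\begin{gather}
\Sigma=\delta\Av v_aPv_a+g\Av\ip\cdot{v_a\psi_-}v_a\psi_+.\label{eq:schur1}
\end{gather}
It also gives
\begin{gather}
g\bigl(\delta\zeta+\ip{\Sigma\psi}\psi+\ip{P\Sigma\psi}{\Sigma^*\psi}\bigr)
=-\delta.\label{eq:schur2}
\end{gather}

Let $\beta=\|\Sigma\psi\|+\|\Sigma^*\psi\|$. By \eqref{eq:flat},
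$|\ip\psi{v_a\psi_\pm}|\le C(\eps^2+\beta)$. So \eqref{eq:schur1} gives
$\beta\le C\delta+Ct^{-1}(\eps^2+\beta)$, with $C$ independent of $t$. For large
$t$ we conclude that $\beta=O(\eps^2)$, and thus $\beta^2=o(\delta)$. Put
$q=\ip{Pf}f$. Now \eqref{eq:schur1} yields
\[
\|\Sigma-g\ip\cdot ff\|\to0,\qquad\ip{\Sigma\psi}\psi=\delta q+o(\delta).
\]
Equation \eqref{eq:schur2} and the identity $P=P_0+P_0(\delta\zeta+\Sigma)P$ give,
respectively,
\[
1+\zeta g+gq=o(1),\qquad q(1-\kappa g)=\kappa+o(1).
\]
Multiplying the first relation by $1-\kappa g$, we obtain
$1+\zeta g(1-\kappa g)=o(1)$.

\paragraph{Step 3. Analytic continuation.}
The functions $g_\eps(\zeta)=\|f\|^{-4}\ip{\Sigma_e(-1+\delta\zeta)f}f$ are
holomorphic in $\C_+$, and they are locally uniformly bounded by
\eqref{eq:montel}. In Step~2, $g_\eps(it)=g+o(1)$. By Vitali's theorem,
\[
\zeta g_\eps(\zeta)\bigl(\kappa g_\eps(\zeta)-1\bigr)\longrightarrow1
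\qquad\text{for every }\zeta\in\C_+.
\]
Suppose that $\sup_z\|\Sigma_e(z)\|$ stayed bounded along a sequence $\eps\to0$.
Then the left side would be at most $C|\zeta|$ in modulus along that sequence.
This is impossible for small $\zeta$.
\end{proof}

\subsection{A technical lemma}\label{sub:technical}
\begin{lemma}[Weak continuity in the density]\label{lem:weak}
Assume \eqref{eq:V2}. If densities $\theta_n$ converge to $\theta$ weak-$*$ in
$L^\infty$, then $\Sigma_{\theta_n}(z)\to\Sigma_\theta(z)$ weakly for every
$z\in\C_+$. In particular,
$\|\Sigma_\theta(z)\|\le\liminf_n\|\Sigma_{\theta_n}(z)\|$.
\end{lemma}
\begin{proof}
Let $X_n\to X$ strongly, and let $f$ have compact support. The $\HH$-valued
function $a\mapsto v_aXv_af$ is continuous and compactly supported, and
$\int\|v_a(X_n-X)v_af\|\dd a\to0$ by dominated convergence. Hence
$\SSS_{\theta_n}[X_n]\to\SSS_\theta[X]$ strongly. If $\im X_n\ge0$, the resolvents
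$(H-z-X_n)^{-1}$ also converge strongly. It follows that each iterate of
\[
X\longmapsto\SSS_{\theta_n}[(H-z-X)^{-1}],
\]
started at $0$, converges strongly to the corresponding iterate for $\theta$. For
$\tau^2\ge2\sigma^2\|v\|^2$, all these maps are contractions of $\{\im X\ge0\}$
with ratio at most $1/2$. Thus $\Sigma_{\theta_n}(z)\to\Sigma_\theta(z)$ strongly
for such $z$. Since $\|\Sigma_{\theta_n}(z)\|\le\sigma^2\|v\|^2/\tau$, Vitali's
theorem extends the convergence of matrix elements to all of $\C_+$.
\end{proof}

\section{Appendices}\label{sec:appendices}
\subsection{Nonresonance of phases}\label{app:phases}
The complement of the poles of a phase $\phi$ is connected, and $|\nabla\phi|^2$
is real analytic there. So each level set of $|\nabla\phi|^2$ is either null or
the whole complement. In particular, $\nabla\phi\ne0$ almost everywhere if $\phi$
has a pole.

We claim that $|\nabla\phi|\ne1$ almost everywhere if $\phi$ has at least two
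poles. Otherwise $|\nabla\phi|\equiv1$. Write $\phi=n|y-o|+h$, where $n\ne0$ and
$h$ is analytic near $o$. On the line $y=o+r\omega$, $r\in\R$, we have
\[
2n\,\sgn(r)\frac{\mathrm d}{\mathrm dr}h(o+r\omega)
=1-n^2-|\nabla h(o+r\omega)|^2\qquad(r\ne0\text{ small}).
\]
Both the derivative and the right side are analytic at $r=0$. Because of the
factor $\sgn(r)$, both vanish near $r=0$. Thus $h$ is constant near $o$, and hence
everywhere. This is impossible, since $h$ has a pole.

\subsection{Proof of Lemma~\ref{lem:wkb}}
The operators $L^{-1}G$ and $\SSS_\vartheta[G_+]$ are bounded uniformly in $L$, so
we may work with dense sets of amplitudes. When the poles move, the phases
converge with all derivatives on compact sets that avoid the limiting poles. For
$A\in C_c^\infty$ supported in such a set,
\begin{equation}\label{eq:wkb}
(-\Delta-k^2)[A,\phi]=\Bigl[k^2(|\nabla\phi|^2-1)A
-\frac{ik}L(2\nabla\phi\cdot\nabla+\Delta\phi)A-\frac{\Delta A}{L^2},\ \phi\Bigr].
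\end{equation}

\paragraph{Part (i).}
The inner product is $\int A\overline{A'}e^{ikL(\phi-\phi')}\dd y$. By
Appendix~\ref{app:phases}, we may approximate $A\overline{A'}$ in $L^1$ by smooth
functions with compact support away from the poles and the critical points of
$\phi-\phi'$. For these, integrate by parts.

\paragraph{Part (ii).}
By Appendix~\ref{app:phases}, the smooth $A$ with compact support in
$\{|\nabla\phi|\ne1\}$, away from the poles, are dense. For them, use
\eqref{eq:wkb} with $A'=A/(k^2(|\nabla\phi|^2-1))$. Then
$L^{-1}G[A,\phi]\approx L^{-1}[A',\phi]\approx0$.

\paragraph{Part (iii).}
Use polar coordinates $(r,\omega)$ about the limiting pole $o$, and put
$\mathcal L=-i(2k(\partial_r+1/r)+t)$. By \eqref{eq:wkb},
$L(-\Delta-z)[A',\phi]\approx[\mathcal LA',\phi]$ for
$A'\in C_c^\infty(\R^3\setminus\{o\})$. This proves the claim for
$A=\mathcal LA'$, with $\|A'\|\le\|A\|/t$. It remains to see that these $A$ are
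dense. A function $F$ orthogonal to all of them satisfies
$2k\partial_r(rF)=t\,rF$ in distributions. So $rF=e^{tr/(2k)}F_0(\omega)$, and
$F\in\HH$ forces $F_0=0$.

\paragraph{Part (iv).}
Let $A\in C_c^\infty$ vanish near the poles, and put $u=[A,\phi]$. Then
\[
(\SSS_\vartheta[G_+]u)(x)=\sigma^2\iint\vartheta(x-b)\,v(b)
\frac{e^{ik|b-b'|}}{4\pi|b-b'|}v(b')\,u(x-b+b')\dd b\dd b'.
\]
Here $|b|,|b'|\le s$. With gradients evaluated at $y=x/L$, Taylor's formula gives
\[
\vartheta(x-b)=\vartheta(x)e^{-ik\nabla\Phi\cdot b}+O(L^{-1}),\qquad
u(x-b+b')=u(x)e^{ik\nabla\phi\cdot(b'-b)}+O(L^{-5/2}).
\]
The main term is $\vartheta(x)T(\nabla\phi+\nabla\Phi,\nabla\phi)u(x)$. The error
is $O(L^{-5/2})$ on a set of volume $O(L^3)$, so its norm is $O(1/L)$.

\paragraph{Part (v).}
Let $f$ be the weak limit of $f_L(\cdot+a_L)$. The kernel of $G$ is
$e^{i\sqrt z|x-x'|}/(4\pi|x-x'|)$, and $\sqrt z=k+it/(2kL)+O(L^{-2})$. Hence, for
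$y\ne0$,
\[
Le^{-ikL|y|}(Gf_L)(a_L+Ly)\longrightarrow
\frac{e^{-t|y|/(2k)}}{4\pi|y|}\widehat f(k\hat y).
\]
For $L|y|\ge2(s+1)$ and large $L$, the left side is bounded by
$Ce^{-t|y|/(4k)}/|y|$. Its $L^2$ norm over the remaining ball is $O(L^{-1/2})$. So
the convergence holds in $L^2$. Translations are continuous in $L^2$, which gives
the statement for $G$. The statement for $G^*$ follows from
$G^*f=\overline{G\bar f}$. \qed

\begin{thebibliography}{99}
\bibitem{AjEK} O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger, \emph{Stability of the
matrix Dyson equation and random matrices with correlations}, Probab. Theory
Related Fields \textbf{173} (2019), 293--373; arXiv:1604.08188.
\bibitem{AEK} J.~Alt, L.~Erd\H{o}s, and T.~Kr\"uger, \emph{The Dyson equation with
linear self-energy: spectral bands, edges and cusps}, Doc. Math. \textbf{25}
(2020), 1421--1539; arXiv:1804.07752.
\bibitem{BC} B.~W.~Batterman and H.~Cole, \emph{Dynamical diffraction of X rays by
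perfect crystals}, Rev. Mod. Phys. \textbf{36} (1964), 681--717.
\bibitem{HRS} J.~W.~Helton, R.~Rashidi Far, and R.~Speicher, \emph{Operator-valued
semicircular elements: solving a quadratic matrix equation with positivity
constraints}, Int. Math. Res. Not. (2007), Art. ID rnm086.
\bibitem{HK} I.~Herbst and T.~L.~Kriete, \emph{The Howland--Kato commutator
problem}, arXiv:1804.05227.
\bibitem{JMR} J.-L.~Joly, G.~M\'etivier, and J.~Rauch, \emph{Coherent nonlinear
waves and the Wiener algebra}, Ann. Inst. Fourier \textbf{44} (1994), 167--196.
\bibitem{Kargin} V.~Kargin, \emph{Singularities of matrix semicircles},
arXiv:2607.26222.
\bibitem{K} Yu.~Karpeshina, \emph{Dyson equations: existence and estimates for the
self-energy}, arXiv:2611.39107.
\bibitem{KR} T.~Kr\"uger and D.~Renfrew, \emph{Singularity degree of structured
random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{61} (2025).
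\bibitem{SCDMR} B.~Strekha, P.~Chao, R.~Kuate Defo, S.~Molesky, and
A.~W.~Rodriguez, \emph{Suppressing electromagnetic local density of states via
slow light in lossy quasi-1d gratings}, arXiv:2309.15794.
\end{thebibliography}
\end{document}
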